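\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\clin}{c_{\rm lin}}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Spreading speeds in 1d random media]{Spreading speeds for general reaction-diffusion equations\\ in 1d stationary ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K57, 35B27, 35C07, 60G10}
\keywords{Reaction-diffusion equation, spreading speed, stationary ergodic medium, pushed front, propagating terrace}

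\begin{abstract}
We prove that a reaction-diffusion equation on the line has a deterministic spreading speed for every uniformly regular stationary ergodic reaction, with no condition on its sign or shape. When positive, this is the speed of all low level sets. We also show that, unlike in periodic media, higher level sets may have no asymptotic speed.
\end{abstract}
\maketitle

\section{Introduction}

We study the long-time behavior of solutions of
\begin{equation}\label{RD}
\partial_t u=\partial^2_{xx}u+f(x,u,\omega)\qquad\hbox{in }(0,+\infty)\times\R,\tag{RD}
\end{equation}
where the reaction $f$ is stationary ergodic in $x$ and vanishes at $u=0$ and $u=1$. The initial datum equals $1$ far to the left and $0$ far to the right. We prove that the leading edge of the solution advances with a deterministic asymptotic speed $c^*\geq0$, see Theorem \ref{thm:main}. Apart from uniform regularity, nothing is required of $f$. It may be monostable at some points, bistable or multistable at others, and zero on arbitrarily long intervals.

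The results known to us give an asymptotic speed only for reactions of a prescribed type: KPP, ignition, or bistable with conditions that force propagation. In periodic media no type needs to be prescribed. To our knowledge, it was an open problem whether the same is true in stationary ergodic media.

The answer has two parts. The leading edge always has a speed. On the other hand, we construct a smooth nonnegative reaction, built from independent random variables, for which no level set above $1/2$ has one, see Theorem \ref{thm:example}. Hence the periodic description of the whole solution as a stack of fronts with constant speeds is false in random media.

The barrier in our proof is in the spirit of the bridging argument by which Davini \cite[Theorem 4.2]{Dav} homogenized nonconvex viscous Hamilton-Jacobi equations in one dimension. Section \ref{sec:strategy} describes both arguments.

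\subsection{Literature review.}
Spreading speeds for homogeneous reactions were obtained by Aronson and Weinberger \cite{AW}. Fife and McLeod \cite{FM} found that a multistable reaction can split the solution into several fronts. In periodic media, Weinberger \cite{Wei} developed a theory of spreading speeds based only on the comparison principle. Ducrot, Giletti and Matano \cite{DGM} treated general periodic reactions under a mild invasion hypothesis. They showed that step data converge to a \emph{propagating terrace}, that is, a stack of pulsating fronts, each with its own speed. See \cite{GR} for higher dimensions.

In stationary ergodic media the first result is due to G\"artner and Freidlin \cite{GF,Fre}. It concerns KPP reactions, whose speed is determined by the linearization at $0$; see also \cite{LS,BN}. Nolen and Ryzhik \cite{NR} proved the existence of a speed for ignition reactions. Zlato\v s \cite{Z13,Z17} extended this to wider classes, including bistable reactions under conditions which produce fronts of bounded width. Lin and Zlato\v s \cite{LZ} obtained asymptotic shapes in higher dimensions. Some of these works allow a drift or a variable diffusion, which we do not consider.

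Outside the KPP case, these proofs rely on uniform bounds for the width of the front or for the time it needs to cross a unit interval. Such bounds give uniqueness of the front, or permit the use of the subadditive ergodic theorem. For a general reaction they fail: the front can stall for arbitrarily long times, and the state behind it need not be close to $1$. Random traveling waves and critical waves have been constructed in great generality by Shen \cite{Shen} and Nadin \cite{Nad}. However, the speed of a wave does not by itself give that of the solution of the Cauchy problem, which has a thinner tail and may be held up at rare obstacles.

The bridging method of \cite{Dav} was also used by Kosygina and Yilmaz \cite{KY}. Rare, very long defects have been used to destroy asymptotic speeds in two-dimensional problems by Ziliotto \cite{Zil} and by Bakhtin and Li \cite{BL}. Our example uses defects of this kind, with a different mechanism.

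\subsection{Outline of the paper.}
Section \ref{sec:prelim} contains the assumptions, the results and the plan of the proof. Section \ref{sec:correctors} deals with the linearized equation. In Section \ref{sec:fronts} we define $c^*$ and construct a stationary front when $c^*$ exceeds the linear speed. Section \ref{sec:bridging} bridges stationary solutions to the state $0$. Theorem \ref{thm:main} is proved in Section \ref{sec:spreading} and Theorem \ref{thm:example} in Section \ref{sec:example}. The appendix lists the standard parabolic facts that we use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and statement of the main results}
Let $\Omega$ be a Polish space with a complete Borel probability measure $\PP$ and a measurable, measure-preserving, ergodic group $(\tau_x)_{x\in\R}$. The reaction $f:\R\times[0,1]\times\Omega\to\R$ is measurable and stationary, meaning that $f(x+y,u,\omega)=f(x,u,\tau_y\omega)$. We assume that, for some $K>0$ and all $\omega$:
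\begin{itemize}
\item[(F1)] $f(x,0,\omega)=f(x,1,\omega)=0$ for all $x\in\R$;
\item[(F2)] $f$ and $\partial_uf$ are bounded by $K$ and are $K$-Lipschitz in $(x,u)$.
\end{itemize}
We usually omit $\omega$. Solutions of \eqref{RD} take values in $[0,1]$. A measurable datum $u_0:\R\to[0,1]$ is \emph{front-like} if it equals $1$ on a left half-line and $0$ on a right half-line. For the corresponding solution $u$ and $\theta\in(0,1)$ we put
\[
X_\theta(t):=\sup\{x\in\R:\ u(t,x)\geq\theta\}.
\]
A \emph{steady state} is a time-independent solution $q$ on $\R$. It is \emph{semistable} if the principal Dirichlet eigenvalue of $\partial^2_{xx}+\partial_uf(x,q(x))$ is nonpositive on every bounded interval. Its \emph{mean} is $\lim_{L\to+\infty}L^{-1}\int_0^Lq$, when this limit exists.

\begin{theorem}\label{thm:main}
Assume {\rm(F1)--(F2)}. There are a constant $c^*\in[0,2\sqrt K]$ and a set $\hat\Omega$ of probability $1$ such that, for every $\omega\in\hat\Omega$ and every front-like datum:
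\begin{itemize}
\item[(i)] $\sup_{x\geq ct}u(t,x)\to0$ as $t\to+\infty$, for every $c>c^*$.
\end{itemize}
If $c^*>0$, there are also constants $\theta_*,\bar q>0$ such that, for the same $\omega$ and data:
\begin{itemize}
\item[(ii)] $X_\theta(t)/t\to c^*$ as $t\to+\infty$, for every $\theta\in(0,\theta_*]$;
\item[(iii)] there is a semistable steady state $q>0$ with mean $\bar q$, independent of the datum, with
\[
\lim_{t\to+\infty}\frac1t\int_0^{c^*t}\big(q(x)-u(t,x)\big)^+dx=0.
\]
\end{itemize}
\end{theorem}

The case $c^*=0$ includes blocked fronts, sublinear propagation and retreating fronts. We make no claim about the speed of retreat.

If $q\equiv1$, then (i) and (iii) give at once the following homogenization result.

\begin{cor}\label{cor}
Suppose that, almost surely, $1$ is the only semistable steady state with positive mean. Then, almost surely, for every front-like datum, $X_\theta(t)^+/t\to c^*$ for all $\theta\in(0,1)$, and
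\[
u(t/\eps,x/\eps)\to\one_{\{x<c^*t\}}\qquad\hbox{in }L^1_{\rm loc}\big((0,+\infty)^2\big)\quad\hbox{as }\eps\to0^+.
\]
\end{cor}

If $f\geq0$, steady states are concave and bounded, hence constant. The corollary therefore applies to every nonnegative reaction such that, almost surely, $f(\cdot,u)\not\equiv0$ for all $u\in(0,1)$. One intermediate zero is enough to change the picture.

\begin{theorem}\label{thm:example}
There is a bounded, smooth, stationary ergodic $\chi\geq0$ such that the reaction
\[
f(x,u,\omega)=\chi(x,\omega)\,u(1-u)(2u-1)^2
\]
satisfies {\rm(F1)--(F2)} and has the following property. Almost surely, the solution with datum $\one_{(-\infty,0]}$ satisfies
\[
0=\liminf_{t\to+\infty}\frac{X_\theta(t)}t<\limsup_{t\to+\infty}\frac{X_\theta(t)}t\qquad\hbox{for every }\theta\in(1/2,1).
\]
\end{theorem}

\subsection{Description of our proof strategy}\label{sec:strategy}
The argument of \cite{Dav} concerns two ordered stationary solutions of an ODE. One shoots a trajectory from one of them, after moving the level of the equation by a strictly signed amount. If the trajectory never meets the other solution, compactness and ergodicity produce a \emph{stationary} solution trapped between the two. If it does, it forms a \emph{bridge} of finite length. The strict margin absorbs the error made in gluing the bridge with a cutoff, and the result is a barrier for the Cauchy problem.

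Our barrier likewise uses a strict margin to absorb a cutoff. We start from the solution $D$ of \eqref{RD} on a half-line with boundary value $1$ and initial value $0$. It is nondecreasing in time, as in \cite{Wei}. We define $c^*$ as the \emph{upper} speed of its low level sets, so that (i) is immediate. The problem is to show that a speed reached along some sequence of times is maintained at all times.

We compare $c^*$ with the speed $\clin$ of the linearized equation. If $c^*>\clin$, we pass to the limit along the times at which $D$ is fast. This gives a stationary front $W$, trapped between $0$ and $1$, with speed at least $c^*$. It is positive everywhere, so it does not lie below a front-like datum. We bridge it to $0$ by slowing it down by an exponentially small amount, which pays for cutting off its tail. Subsolutions made of a time shift and a decaying correction go back to \cite{FM,Rot}. If $c^*\leq\clin$, the bridges are small Dirichlet eigenfunctions.

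The main new difficulty is that the limit front must be \emph{both} fast and steep. After a long stall $D$ has a fat tail, and it can then move quickly in a way that no front-like solution can sustain. We measure the tail against a corrector of the linearized equation. The size of the tail is then bounded by the workload of a single-server queue \cite{Loy}, and the idle time of this queue singles out an ergodic limit with both properties.\smallskip

We make one normalization. The map $\tau_h$ is ergodic for all but countably many $h$, see \cite{PS}. A parabolic rescaling of \eqref{RD} only changes $K$ and the unit of speed, so we may assume that $\tau_N$ is ergodic for every integer $N\geq1$. We write $U^y$ for the solution with datum $\one_{(-\infty,y]}$, $G_t$ for the heat kernel, and $I_n:=[n,n+1]$.

\section{Existence of correctors}\label{sec:correctors}

The ideas of this section are classical \cite{GF,Fre}. We give proofs because our growth rate may change sign. Let $r(x):=\partial_uf(x,0)$, $\mathcal L:=\partial^2_{xx}+r$ and $P_t:=e^{t\mathcal L}$. By (F2),
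\begin{equation}\label{eq:lin}
|\partial_uf(x,u)-r(x)|\leq Ku,\qquad |f(x,u)-r(x)u|\leq Ku^2,
\end{equation}
and the kernel of $P_t$ lies between $e^{-Kt}G_t$ and $e^{Kt}G_t$. Let $\lambda(I)$ be the principal Dirichlet eigenvalue of $\mathcal L$ on a bounded interval $I$. Then $\lambda_0:=\sup_I\lambda(I)\in[-K,K]$ is the top of the spectrum of $\mathcal L$ on $L^2(\R)$. It is shift invariant, hence almost surely constant.

Set
\[
m(t,i,j):=\inf_{I_j}P_t\one_{I_i},\qquad M(t,n):=\int_{I_n}P_t\one_{I_0}\,dx.
\]
We have $m(t+t',i,k)\geq m(t,i,j)\,m(t',j,k)$. By Kingman's theorem, for every $s>0$,
\[
\Lambda(s):=\lim_{n\to+\infty}\frac1n\EE\log m(sn,0,n)=\lim_{n\to+\infty}\frac1n\log m(sn,0,n)\qquad\hbox{almost surely.}
\]

\begin{lemma}\label{lem:Lambda}
The function $\Lambda$ is concave, $\Lambda(s)\leq\lambda_0s-1/(4s)$, and every supporting line of $\Lambda$ has slope at least $\lambda_0$. Moreover,
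\begin{equation}\label{eq:Davies}
M(t,n)\leq\exp\Big(\lambda_0t-\frac{(n-1)^2}{4t}\Big)\qquad\hbox{for }t>0,\ n\geq1.
\end{equation}
\end{lemma}

\begin{proof}
We use the Davies--Gaffney weight. For $v=P_t\one_{I_0}$ and $\alpha\geq0$, an integration by parts gives
\[
\frac{d}{dt}\|e^{\alpha x}v\|_2^2\leq2(\lambda_0+\alpha^2)\|e^{\alpha x}v\|_2^2 .
\]
Hence $M(t,n)\leq e^{(\lambda_0+\alpha^2)t-\alpha(n-1)}$. Optimizing in $\alpha$ yields \eqref{eq:Davies}. The upper bound on $\Lambda$ follows since $m(t,0,n)\leq M(t,n)$.

Supermultiplicativity and stationarity show that $\Lambda$ is midpoint concave. It is locally bounded by the Gaussian bounds, hence concave. Fix an interval $I$ with positive eigenfunction $\varphi$, extended by zero. Then $P_1\one_{I_0}\geq a\varphi$ for some $a>0$, and $P_t\varphi\geq e^{\lambda(I)t}\varphi$. For $s>1$, use this up to time $(s-1)n$ and the Gaussian lower bound during the remaining time $n$. We get $\Lambda(s)\geq\lambda(I)(s-1)-K-1/4$. Thus $\Lambda(s)/s\to\lambda_0$ as $s\to+\infty$, and the claim on slopes follows from concavity.
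\end{proof}

We define the \emph{linear speed} by
\[
\clin:=\sup\{1/s:\ \Lambda(s)>0\},\qquad\sup\varnothing:=0 .
\]
It is finite, and it is positive if and only if $\lambda_0>0$. In that case $\Lambda$ is increasing, so $\Lambda(s)>0$ for all $s>1/\clin$.

The logarithmic derivative $w$ of a positive solution of $\mathcal L\Phi=\mu\Phi$ solves
\begin{equation}\label{eq:Ric}
w'+w^2+r(x)=\mu\qquad\hbox{in }\R .
\end{equation}
This is the corrector equation of \cite{Dav} for the Hamiltonian $p^2+r(x)$.

\begin{prop}\label{prop:corrector}
Let $c>\clin$. There are constants $\mu,\gamma,\kappa_0>0$ and $C_0\geq1$, with $\mu<c\gamma$, and a positive random solution $\Phi$ of $\mathcal L\Phi=\mu\Phi$ with the following properties. We have $\Phi(0)=1$, the function $w=\Phi'/\Phi$ is stationary, $|w|\leq\sqrt{\mu+K}$, and almost surely
\begin{equation}\label{eq:Phi}
\lim_{x\to+\infty}\frac{\log\Phi(x)}x=-\gamma,\qquad \Phi(y+x)\leq C_0e^{-\kappa_0x}\,\Phi(y)\quad\hbox{for }x\geq0,\ y\in\R.
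\end{equation}
\end{prop}

\begin{proof}
Let $\mu>\max\{\lambda_0,0\}$. The function $\psi:=\int_0^\infty e^{-\mu t}P_t\one_{I_0}\,dt$ is positive, square integrable, and solves $\mathcal L\psi=\mu\psi$ on $(1,+\infty)$. Two solutions that are square integrable near $+\infty$ have square integrable derivatives there, so their constant Wronskian vanishes. Such solutions therefore form a one-dimensional space. Replacing $I_0$ by $I_{-k}$ for all $k$, we see that it is spanned by a function $\Phi$ which is positive on all of $\R$. By uniqueness, $w=\Phi'/\Phi$ is stationary. A solution of \eqref{eq:Ric} with $w^2>\mu+K$ at some point blows up in one direction, so $w^2\leq\mu+K$. The limit in \eqref{eq:Phi} holds with $\gamma=-\EE[w(0)]$ by the ergodic theorem.

On $[1,+\infty)$ we have $\psi=\psi(1)\Phi/\Phi(1)$, and $\psi(1)$ is bounded below by a positive constant by the Gaussian lower bound. Also,
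\begin{equation}\label{eq:Laplace}
\int_{I_n}\psi\,dx=\int_0^\infty e^{-\mu t}M(t,n)\,dt .
\end{equation}
By \eqref{eq:Davies}, the right side decays exponentially in $n$, with deterministic constants. Together with the bound on $w$, and after a shift, this gives the inequality in \eqref{eq:Phi}.

We claim that $\gamma\geq\Gamma:=\inf_{s>0}(\mu s-\Lambda(s))$. By \eqref{eq:Davies}, if $S$ is large, the times $t\notin[n/S,Sn]$ contribute $O(e^{-\Gamma n})$ to \eqref{eq:Laplace}. If $\eta>0$ and $t\in[(s-2\eta)n,(s-\eta)n]$, the Gaussian lower bound gives $m(sn,0,n)\geq e^{-2K\eta n-o(n)}M(t,n)$. For such $t$,
\[
e^{-\mu t}M(t,n)\leq\exp\big(n\,[\Lambda(s)-\mu s+2(K+\mu)\eta+o(1)]\big).
\]
Covering $[n/S,Sn]$ with finitely many such intervals and letting $\eta\to0$ proves the claim.

It remains to choose $\mu$. If $\lambda_0\leq0$, Lemma \ref{lem:Lambda} gives $\Gamma\geq\sqrt\mu$, and any $\mu<c^2$ works. If $\lambda_0>0$, take $s_1\in(1/c,1/\clin)$, so that $\Lambda(s_1)\leq0$. Let $\mu_1\geq\lambda_0$ be the slope of a supporting line at $s_1$. Then $\Lambda(s)\leq\mu_1(s-s_1)$ for all $s$, and so $\Gamma\geq\mu_1s_1$ for every $\mu>\mu_1$. Since $cs_1>1$, we have $\mu<c\gamma$ when $\mu$ is close to $\mu_1$.
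\end{proof}

\section{Existence of stationary fronts}\label{sec:fronts}

Let $D^y$ solve \eqref{RD} for $x>y$, with $D^y(t,y)=1$ and $D^y(0,\cdot)=0$, and write $D:=D^0$. By comparison, $D^y$ is nondecreasing in $t$ and in $y$, and $U^y\leq D^y$ for $x>y$. Moreover $D(t,x)\leq e^{Kt-x^2/(4t)}$. For $\theta\in(0,1)$ put
\[
\bar c(\theta):=\limsup_{t\to+\infty}\frac1t\max\{x\geq0:\ D(t,x)\geq\theta\}\ \in[0,2\sqrt K].
\]
Monotonicity in $y$ gives $\bar c(\theta,\tau_y\omega)\geq\bar c(\theta,\omega)$ for $y>0$. The two sides have the same law, so they agree almost surely and $\bar c(\theta)$ is deterministic. It is nonincreasing in $\theta$. We define
\[
c^*:=\sup_{\theta\in(0,1)}\bar c(\theta).
\]

\emph{In the rest of this section we assume that $c^*>\clin$.} Fix $c_1\in(\clin,c^*)$ and let $\mu,\gamma,\Phi$ be given by Proposition \ref{prop:corrector} for the speed $c_1$. Then fix $\theta$ so small that
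\begin{equation}\label{eq:theta}
\bar c(\theta)>c_1\qquad\hbox{and}\qquad\lambda:=\mu+K\theta<c_1\gamma .
\end{equation}
By \eqref{eq:lin}, wherever $D\leq\theta$ it is a subsolution of
\begin{equation}\label{eq:tail}
\partial_tv=\partial^2_{xx}v+(r+K\theta)v ,
\end{equation}
while $e^{\lambda t}\Phi(x)$ is a solution.

\begin{lemma}\label{lem:level}
We have $\bar c(\theta)=c^*$.
\end{lemma}

\begin{proof}
Let $c'>\bar c(\theta)$. Almost surely there is $C>0$ such that $D(t,x)\leq\theta$ for all $t\geq0$ and $x\geq c't+C$. By comparison in this region, $D(t,x)\leq A_Te^{\lambda t}\Phi(x)$ there for $t\leq T$, with
\[
A_T:=\max_{0\leq t\leq T}\frac{e^{-\lambda t}}{\Phi(c't+C)}=e^{(c'\gamma-\lambda)T+o(T)} .
\]
Here we used \eqref{eq:Phi} and $c'\gamma>\lambda$. Hence $D(T,\cdot)\to0$ uniformly on $[c''T,+\infty)$ for every $c''>c'$. Thus $\bar c(\theta')\leq\bar c(\theta)$ for all $\theta'$.
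\end{proof}

Set $T_0:=0$ and, for $n\geq1$,
\[
T_n:=\inf\Big\{t:\ \max_{x\geq n}D(t,x)\geq\theta\Big\},\qquad h_n:=T_n-T_{n-1},\qquad\gamma_n:=\log\frac{\Phi(n-1)}{\Phi(n)} .
\]
Since $\bar c(\theta)>0$, the times $T_n$ are finite. They are nondecreasing and tend to infinity, and $\max_{x\geq n}D(T_n,x)=\theta$. Define $R_0:=0$ and
\begin{equation}\label{eq:queue}
R_n:=(R_{n-1}-\gamma_n)^++\lambda h_n=R_{n-1}-\gamma_n+\lambda h_n+\iota_n,\qquad\hbox{where }\iota_n:=(\gamma_n-R_{n-1})^+ .
\end{equation}
This is Lindley's recursion for a queue, and $\iota_n$ is the idle time.

\begin{lemma}\label{lem:queue}
For $x>n$ we have $D(T_n,x)\leq\theta e^{R_n}\Phi(x)/\Phi(n)$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Assume it for $n-1$. On $[T_{n-1},T_n]\times[n,+\infty)$ we have $D\leq\theta$. The function
\[
\theta\exp\big((R_{n-1}-\gamma_n)^++\lambda(t-T_{n-1})\big)\,\Phi(x)/\Phi(n)
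\]
solves \eqref{eq:tail}. It dominates $D$ at $t=T_{n-1}$ by the induction hypothesis, and it is at least $\theta$ at $x=n$. The claim follows by comparison.
\end{proof}

\begin{definition}\label{def:front}
A solution $W$ of \eqref{RD} on $\R\times\R$, nondecreasing in $t$, is a \emph{steep front with speed $c\in(0,+\infty)$} if there are times $0=T_0\leq T_1\leq\cdots$, numbers $R_n\geq0$ and points $x_n\geq n$ such that
\[
T_n/n\to1/c,\qquad R_n/n\to0,\qquad x_n/n\to1,
\]
and, for all $n\geq0$,
\begin{equation}\label{eq:front}
W(T_n,x_n)=\theta,\qquad W(T_n,x)\leq\theta\min\{1,e^{R_n}\Phi(x)/\Phi(n)\}\quad\hbox{for }x\geq n .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:front}
There are a constant $c\geq c^*$ and a standard probability space, with law $\QQ$ and an ergodic measure-preserving map $S$, which carries a random triple $(f,\Phi,W)$ with the following properties.
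\begin{itemize}
\item[(i)] The pair $(f,\Phi)$ has the same law as under $\PP$.
\item[(ii)] Almost surely, $W$ is a steep front with speed $c$ for the reaction $f$.
\item[(iii)] The map $S$ sends $f$ to $f(1+\cdot,\cdot)$, $W$ to $W(T_1+\cdot,1+\cdot)$, and $T_n$ to $T_{n+1}-T_1$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: passage to the limit.} Let $\tilde D(t,x):=D(\max\{t,1\},\max\{x,1\})$, a Lipschitz function on $\R^2$. For $n\geq1$ put
\[
z_n=(f_n,\Phi_n,W_n,h_n,R_n):=\Big(f(n+\cdot,\cdot),\ \frac{\Phi(n+\cdot)}{\Phi(n)},\ \tilde D(T_n+\cdot,n+\cdot),\ h_n,\ R_n\Big),
\]
and $z_n:=z_1$ for $n\leq0$. Give the first three coordinates the topology of locally uniform convergence, and regard the last two as elements of $[0,+\infty]$. Then all $z_n$ lie in a fixed compact metric space $\mathcal K$.

Fix an $\omega$ for which the preceding results hold, and for which the empirical measures of the sequence $(f_n,\Phi_n)_n$ converge to its law. By Lemma \ref{lem:level} there are $n_j\to+\infty$ with $\limsup_jT_{n_j}/n_j\leq1/c^*$. Along a subsequence, the measures
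\[
\frac1{n_j}\sum_{n=1}^{n_j}\delta_{(z_{n+k})_{k\in\Z}}
\]
converge weakly to a measure $\QQ_0$ on $\mathcal K^{\Z}$, invariant under the shift $S$. We keep the same letters for the coordinates on $\math{}$$\mathcal K^{\Z}$, and set $\gamma_n=-\log\Phi_{n-1}(1)$. Under $\QQ_0$ the sequence $(f_n,\Phi_n)_n$ has its original law, which is ergodic.

The support of $\QQ_0$ consists of limits of shifts of $(z_n)$ by amounts tending to infinity. Hence, $\QQ_0$-almost surely, for all $n$:
\begin{itemize}
\item[(a)] $W_n$ solves \eqref{RD} on $\R^2$ with reaction $f_n$ and is nondecreasing in $t$. If $h_n<+\infty$, then $W_n=W_{n-1}(h_n+\cdot,1+\cdot)$.
\item[(b)] $R_n=(R_{n-1}-\gamma_n)^++\lambda h_n$.
\item[(c)] If $R_n<+\infty$, then $W_n(0,x)\leq\theta\min\{1,e^{R_n}\Phi_n(x)\}$ for $x\geq0$, and $W_n(0,\cdot)$ takes the value $\theta$ in $[0,(R_n+\log C_0)/\kappa_0]$.
\end{itemize}
For (c), note that before the limit $\max_{x\geq n}D(T_n,x)=\theta$. By Lemma \ref{lem:queue} and \eqref{eq:Phi}, this maximum is attained within distance $(R_n+\log C_0)/\kappa_0$ of $n$.

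\emph{Step 2: choice of an ergodic component.} By lower semicontinuity $\EE_{\QQ_0}[h_1]\leq1/c^*$, so all $h_n$ are almost surely finite. Summing \eqref{eq:queue} before the limit, we find
\[
\sum_{k=1}^n\iota_k=R_n+\sum_{k=1}^n\gamma_k-\lambda T_n\geq-\log\Phi(n)-\lambda T_n .
\]
The function $\iota_1=(\gamma_1-R_0)^+$ is bounded and continuous on $\mathcal K^\Z$. Therefore
\begin{equation}\label{eq:idle}
\EE_{\QQ_0}[\iota_1]\geq\gamma-\lambda/c^*,
\end{equation}
and the right side is positive by \eqref{eq:theta}. Almost every ergodic component of $\QQ_0$ satisfies (a)--(c), has finite $h_n$, and gives $(f_n,\Phi_n)_n$ its original law. Among these, choose a component $\QQ$ which also satisfies \eqref{eq:idle}.

\emph{Step 3: the component is steep and fast.} Since $\iota_1=0$ when $R_0=+\infty$, we have $\QQ(R_0<+\infty)>0$. By (b), $R_{n-1}<+\infty$ implies $R_n<+\infty$. By ergodicity, all $R_n$ are then almost surely finite. The second equality in \eqref{eq:queue} and the ergodic theorem give
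\[
R_n/n\to\lambda\,\EE_\QQ[h_1]-\gamma+\EE_\QQ[\iota_1]\qquad\hbox{almost surely.}
\]
As $(R_n)$ is stationary and finite, the limit is $0$. By \eqref{eq:idle} for $\QQ$, we obtain $\EE_\QQ[h_1]\leq1/c^*$.

Take $(f,\Phi,W):=(f_0,\Phi_0,W_0)$ and $T_n:=h_1+\dots+h_n$. Properties (a) and (c) give \eqref{eq:front}, with $x_n=n+o(n)$. If $\EE_\QQ[h_1]$ were $0$, we would have $W(0,x_n)=\theta$ for all $n$, whereas $W(0,x)\to0$ as $x\to+\infty$ by \eqref{eq:front}. Thus $c:=1/\EE_\QQ[h_1]$ is finite, $c\geq c^*$, and $T_n/n\to1/c$.
\end{proof}

\section{Bridging stationary solutions}\label{sec:bridging}

We first bridge a steep front to $0$. The statement is deterministic: $f$ and $\Phi$ are fixed, $\Phi$ satisfies the equation and the bounds of Proposition \ref{prop:corrector}, and $\lambda=\mu+K\theta$.

\begin{theorem}\label{thm:bridge}
Let $W$ be a steep front with speed $c>\lambda/\gamma$. There are $c'>c$ and an integer $y$ such that
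\[
U^y(t,x)\geq W(t,x)\qquad\hbox{for all }t\geq0\hbox{ and }x\leq c't .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: constants.} For $\beta>0$ let $\Psi(x):=e^{\beta x}\Phi(x)$ and $\lambda':=\lambda+2\beta\sqrt{\mu+K}+\beta^2$. Then
\begin{equation}\label{eq:Psi}
\Psi''+(r+K\theta)\Psi\leq\lambda'\Psi .
\end{equation}
Fix $\beta$ so small that $4\kappa:=c(\gamma-\beta)-\lambda'>0$. Then fix $\eta\in(0,1/4)$ with
\begin{equation}\label{eq:eta}
\big(3K+(c+2)^2/2\big)\eta<\kappa ,
\end{equation}
and put $c':=c+\eta$. By \eqref{eq:front}, the monotonicity of $W$ and $T_n/n\to1/c$, there is $C_1\geq0$ such that
\begin{equation}\label{eq:Z}
W(t+1,x)\leq\theta\qquad\hbox{for }t\geq0\hbox{ and }x\geq Z(t):=c't+C_1 .
\end{equation}
Let $\Sigma:=\{(t,x):\ t\geq0,\ Z(t)\leq x\leq Z(t)+1\}$. By \eqref{eq:Phi} there is $C_2$ with
\begin{equation}\label{eq:small}
e^{\lambda't}\Psi(x)\leq C_2e^{-3\kappa t}\qquad\hbox{on }\Sigma .
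\end{equation}

\emph{Step 2: a lower bound for $\partial_tW$.} We claim that, for some $a>0$,
\begin{equation}\label{eq:Wt}
\partial_tW(t',x)\geq a\,e^{-\kappa t}\qquad\hbox{for }(t,x)\in\Sigma\hbox{ and }t'\in[t,t+1].
\end{equation}
By \eqref{eq:gauss}, applied to $W(\cdot+h,\cdot)$ and $W$ with $h\to0^+$,
\begin{equation}\label{eq:Wt2}
\partial_tW(t',\cdot)\geq e^{-K(t'-s)}\,G_{t'-s}*\partial_tW(s,\cdot)\qquad\hbox{for }t'>s .
\end{equation}
If $\partial_tW(s,\cdot)$ vanished identically, $W$ would be steady from time $s$ on, which contradicts \eqref{eq:front}. So $\partial_tW>0$ everywhere, and it suffices to prove \eqref{eq:Wt} for large $t$.

Let $n:=\lfloor c(1-\eta)t\rfloor$ and $k:=\lfloor c(1-2\eta)t\rfloor$. Since $\partial_xW$ is bounded, there is $\rho>0$, independent of $t$, such that $W(T_n,\cdot)\geq\theta/2$ on $J:=[x_n,x_n+\rho]$. On $J$ we also have, for large $t$,
\[
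W(T_k,\cdot)\leq\theta\,C_0\,e^{R_k-\kappa_0(n-k)}\leq\theta/4 .
\]
As $T_n-T_k\leq t$, some $s\in[T_k,T_n]$ satisfies $\int_J\partial_tW(s,\cdot)\geq\rho\theta/(4t)$. For large $t$ we have $\eta t/2\leq t'-s\leq3\eta t$, and every point of $J$ is within distance $(c+2)\eta t$ of $x$. Hence \eqref{eq:Wt2} gives
\[
\partial_tW(t',x)\geq\frac{\rho\theta}{4t\sqrt{12\pi\eta t}}\,\exp\Big(-\big(3K+(c+2)^2/2\big)\eta t\Big),
\]
and \eqref{eq:Wt} follows from \eqref{eq:eta}.

\emph{Step 3: the bridge.} Let $\xi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. For $\delta>0$ put
\[
\sigma(t):=t+e^{-\kappa t},\qquad\phi(t,x):=\delta e^{\lambda't}\Psi(x)\,\xi(x-Z(t)),\qquad\underline u(t,x):=W(\sigma(t),x)-\phi(t,x).
\]
Below, $W$ and $\partial_tW$ are evaluated at $(\sigma(t),x)$. Consider a point where $\underline u>0$. If $\phi>0$ there, then $0<W-\phi<W\leq\theta$ by \eqref{eq:Z}. So in all cases $f(x,W)-f(x,W-\phi)\leq(r+K\theta)\phi$, by \eqref{eq:lin}. Using \eqref{eq:Psi}, \eqref{eq:small} and \eqref{eq:Wt}, we get
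\begin{align*}
\partial_t\underline u-\partial^2_{xx}\underline u-f(x,\underline u)
&\leq-\kappa e^{-\kappa t}\partial_tW-\partial_t\phi+\partial^2_{xx}\phi+(r+K\theta)\phi\\
&\leq-\kappa e^{-\kappa t}\partial_tW+\delta e^{\lambda't}\Psi\,\big[(c'+2\Psi'/\Psi)\,\xi'+\xi''\big]\\
&\leq\big(-\kappa a\,e^{-2\kappa t}+C_3\,\delta\,e^{-3\kappa t}\big)\one_\Sigma ,
\end{align*}
with $C_3$ independent of $\delta$. Fix $\delta:=\kappa a/C_3$. Then $\underline u^+$ is a subsolution of \eqref{RD}.

By \eqref{eq:front}, applied with some $T_n\geq1$, we have $W(1,x)=O(\Phi(x))=o(\Psi(x))$ as $x\to+\infty$. Hence $\underline u(0,x)\leq0$ for all $x\geq y$, if the integer $y$ is large. This means that $\underline u^+(0,\cdot)\leq\one_{(-\infty,y]}$, and so $U^y\geq\underline u$. For $x\leq c't$ we have $\phi=0$ and $\underline u=W(\sigma(t),x)\geq W(t,x)$.
\end{proof}

We turn to the linear regime. If $\lambda_0>0$, then \eqref{eq:Ric} has no global solution at levels $\mu<\lambda_0$. Its trajectories cross from $+\infty$ to $-\infty$ over bounded intervals. In the variable $\Phi$, these crossings are Dirichlet eigenfunctions, and they serve as bridges.

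\begin{prop}\label{prop:pulled}
Suppose $\clin>0$ and set $\theta_0:=\lambda_0/(4K)$. There is a positive semistable steady state $q$, stationary under integer shifts, such that almost surely, for every integer $y$, the solution $U^y$ satisfies
\begin{equation}\label{eq:pulled}
\liminf_{t\to+\infty}\frac{X_{\theta_0}(t)}t\geq\clin,\qquad\lim_{t\to+\infty}\frac1t\int_0^{\clin t}\big(q(x)-U^y(t,x)\big)^+dx=0 .
\end{equation}
\end{prop}

\begin{proof}
By stationarity it suffices to consider $U:=U^1$, which is initially $1$ on $I_0$.

\emph{Step 1: a subexponentially small amount travels at the linear speed.} Let $s>1/\clin$. As $\Lambda(s)>0$, there is $N$ with $\EE\log m(sN,0,N)>1$. Set $\delta:=\min\{1,1/(KsN)\}$ and $a_0:=\delta e^{-KsN}$. If $a\leq a_0$, the function $ae^{-K\delta t}P_t\one_{I_i}$ stays below $\delta$ for $t\leq sN$. By \eqref{eq:lin} it is a subsolution of \eqref{RD} during that time. By induction, $U(ksN,\cdot)\geq a_k$ on $I_{kN}$, where
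\[
a_{k+1}:=\min\{a_0,a_ke^{\zeta_k}\},\qquad\zeta_k:=\log m(sN,kN,(k+1)N)-1 .
\]
The sequence $(\zeta_k)$ is bounded, stationary and ergodic, with positive mean. Hence
\[
\log\frac{a_k}{a_0}=\min_{0\leq j\leq k}\ \sum_{i=j}^{k-1}\zeta_i=o(k)\qquad\hbox{almost surely.}
\]

\emph{Step 2: amplification.} Choose an integer $L$ with $\PP\big(\lambda((0,L))>\lambda_0/2\big)>0$. Call $j\in\Z$ \emph{good} if $\lambda((j,j+L))>\lambda_0/2$. Good integers have positive density. For good $j$, let $\varphi_j$ be the principal eigenfunction on $(j,j+L)$, with maximum $1$ and extended by zero. By \eqref{eq:lin}, $\min\{\theta_0,ae^{\lambda_0t/4}\}\varphi_j$ is a subsolution for every $a>0$.

By Step 1 and \eqref{eq:gauss}, $U\geq e^{-o(j)}$ on $(j,j+L)$ at a time $sj+O(1)$. Therefore $U(t,\cdot)\geq\theta_0\varphi_j$ for all $t\geq sj+o(j)$, as the good integer $j$ tends to $+\infty$. The ratio of consecutive good integers tends to $1$, and $s>1/\clin$ is arbitrary. This proves the first part of \eqref{eq:pulled}.

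\emph{Step 3: the steady state.} Let $v$ be the solution with datum $v_0:=\theta_0\sup_{j\ \rm good}\varphi_j$. This datum is a subsolution and not a steady state. By Lemma \ref{lem:limit}, $v$ increases to a positive semistable steady state $q$, which is stationary under integer shifts.

Fix $c<\clin$ and $B>0$. By Step 2 there is a random $C$ such that $U(t-B,\cdot)\geq v_0$ on $[C,ct]$ for all large $t$. By \eqref{eq:gauss2}, $\int_0^{ct}(v(B,\cdot)-U(t,\cdot))^+$ stays bounded. The ergodic theorem gives
\[
\limsup_{t\to+\infty}\frac1t\int_0^{\clin t}(q-U(t,\cdot))^+\leq c\,\EE\int_0^1(q-v(B,\cdot))+(\clin-c).
\]
Let $B\to+\infty$ and $c\to\clin$.
\end{proof}

\section{The spreading result}\label{sec:spreading}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every solution with a front-like datum satisfies $U^{-y}\leq u\leq U^y$ for some integer $y>0$, and $U^y\leq D^y$ for $x>y$. By stationarity, almost surely, the upper speed of $D^y$ at level $\theta$ equals $\bar c(\theta)\leq c^*$ for all integers $y$ and rational $\theta$. This proves (i), and it shows that $\limsup_tX_\theta(t)/t\leq c^*$ for every $\theta$.

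Now let $c^*>0$. It remains to find a level $\theta_*$ with $\liminf_tX_{\theta_*}(t)/t\geq c^*$, and to prove (iii), for all the solutions $U^y$, $y\in\Z$. By (i) and Proposition \ref{prop:pulled} we have $c^*\geq\clin$. If $c^*=\clin$, that proposition and the ergodic theorem conclude the proof, with $\theta_*=\theta_0$.

Suppose $c^*>\clin$. Let $\theta$ be as in \eqref{eq:theta}, and let $\QQ$, $W$ and $c\geq c^*$ be given by Theorem \ref{thm:front}. By Lemma \ref{lem:limit}, $q:=\lim_{t\to+\infty}W(t,\cdot)$ is a positive semistable steady state. The map $S$ sends $q$ to $q(1+\cdot)$, so $q$ has a deterministic mean $\bar q>0$. For $y\in\Z$ let $E_y$ be the event that the solution $U^y$ satisfies
\[
\liminf_{t\to+\infty}\frac{X_\theta(t)}t\geq c\qquad\hbox{and}\qquad\lim_{t\to+\infty}\frac1t\int_0^{ct}(q-U^y(t,\cdot))^+=0 .
\]

We first show that $\QQ(\bigcup_yE_y)=1$. Since $c>c_1>\lambda/\gamma$, Theorem \ref{thm:bridge} applies to almost every sample and provides $y$ and $c'>c$. For large $n$ we have $x_n\leq c'T_n$. Hence $U^y(t,x_n)\geq W(t,x_n)\geq\theta$ for all $t\geq T_n$, which gives the first property. For the second, fix an integer $B>0$ and $c''<c$. The variables
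\[
e_n(B):=\int_{I_n}\big(q-W(T_n+B,\cdot)\big)\,dx
\]
form a stationary ergodic sequence. For large $t$ we have $T_n+B\leq t$ for all $0\leq n\leq c''t$. Therefore
\[
\limsup_{t\to+\infty}\frac1t\int_0^{ct}(q-U^y(t,\cdot))^+\leq c''\,\EE_\QQ[e_0(B)]+(c-c'').
\]
The right side tends to $0$ as $B\to+\infty$ and $c''\to c$.

The events $E_y$ increase with $y$ by comparison. Moreover $E_{y+1}=S^{-1}E_y$, because the two properties are unaffected by a bounded translation. So all $E_y$ have the same probability, which must be $1$.

Under $\QQ$ the reaction has its original law. Disintegrating $\QQ$ over $f$, we see that for $\PP$-almost every $\omega$ there is a steady state $q$, positive, semistable and of mean $\bar q$, for which both properties hold for all $y$. Comparing with (i) gives $c=c^*$. This proves (ii) and (iii) with $\theta_*=\theta$.
\end{proof}

\section{Higher levels need not have a speed}\label{sec:example}

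We now prove Theorem \ref{thm:example}. Let $g(u):=u(1-u)(2u-1)^2$, and let $\chi_0\geq0$ be smooth, even, nonzero and supported in $[-1,1]$. We take $\chi(x):=\sum_i\chi_0(x-z_i)$, where the \emph{sources} $z_i$ form a stationary renewal process with gaps of finite mean and length at least $4$. This medium is ergodic and satisfies (F1)--(F2).

The mechanism is as follows. A gap of length $\ell$ needs a time of order $\ell^2$ to fill up to the level $1/2$, and it stops all higher levels until then. Once it is full, they cross it in time $o(\ell^2)$.

Since $g\geq0$, every solution $u$ is a supersolution of the heat equation. It is also a supersolution of the \emph{one-source equation} $\partial_tv=\partial^2_{xx}v+\chi_0(x-z)g(v)$, for each source $z$. The steady states of this equation are concave, so they are the constants $0$, $1/2$ and $1$.

For $b\in\{0,1/2\}$, let $\psi_b$ be the positive part of the even solution of $\psi''=-\eps_0\chi_0$ with $\psi(0)=b+1/4$. If $\eps_0>0$ is small, then $g(\psi_b)\geq\eps_0$ on $[-1,1]$. Hence $\psi_b$ is a time-independent subsolution of the one-source equation with $z=0$. It is supported in some interval $[-\rho,\rho]$. The solution $v_b$ of that equation with datum $\psi_b$ increases, locally uniformly, to $b+1/2$. The same holds for every constant datum in $(b,b+1/2)$.

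We say that a source $z$ is \emph{$b$-lit} at time $t$ if $u(t,\cdot)\geq\psi_b(\cdot-z)$. A $b$-lit source remains $b$-lit at all later times.

\begin{lemma}\label{lem:cross}
Let $\eps\in(0,1)$ and $a(\eps):=\frac1{12}\erfc(1/\sqrt\eps)$. There is $\ell(\eps)$ such that the following holds for $\ell\geq\ell(\eps)$ and $b\in\{0,1/2\}$. Suppose that $z$ and $z+\ell$ are sources, that $z$ is $b$-lit at time $t_0$, and that $u(t_0,\cdot)\geq b-a(\eps)$ on $[z,z+\ell^2]$. Then $z+\ell$ is $b$-lit at time $t_0+2\eps\ell^2$.
\end{lemma}

\begin{proof}
Write $a=a(\eps)$. We have $u(t,z)\geq b+1/4$ for $t\geq t_0$. Comparison with the heat equation on the half-line gives
\[
u(t_0+t,z+x)\geq b-a+\tfrac14\erfc\big(x/(2\sqrt t)\big)-G_t*\one_{[\ell^2,+\infty)}(x)\qquad\hbox{for }t,x>0 .
\]
For $t=\eps\ell^2$ and $x\leq2\ell$, the $\erfc$ term is at least $3a$. The convolution is at most $a$ if $\ell$ is large. So $u(t_0+\eps\ell^2,\cdot)\geq b+a$ on $[z,z+2\ell]$.

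The one-source solution with constant datum $b+a$ exceeds $b+1/3$ on $[-\rho,\rho]$ at some time $t_1=t_1(\eps)$. By \eqref{eq:gauss2}, the one with datum $(b+a)\one_{[-\ell,\ell]}$ exceeds $b+1/4$ there at time $t_1$, if $\ell$ is large. Thus $z+\ell$ is $b$-lit at time $t_0+\eps\ell^2+t_1$. Finally, $t_1\leq\eps\ell^2$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
\emph{Step 1: the law of the gaps.} Let $\eps_k:=4^{-k}$. We choose increasing sequences $\ell_k\geq\max\{\ell(\eps_k),4^k\}$ and $n_k$ recursively. Given $\ell_k$, pick $t_k$ with $v_0(t_k,\cdot)\geq1/2-a(\eps_k)$ on $[-\ell_k,\ell_k]$. Then pick an integer $n_k\geq t_k+\ell_k^2$. Then take $\ell_{k+1}$ so large that
\[
\pi_{k+1}:=2^{k+1}\ell_{k+1}^{-2}\leq2^{-k}/n_k .
\]
Put $\pi_1:=1-\sum_{k\geq2}\pi_k>0$, and let a gap $\Delta$ equal $\ell_k$ with probability $\pi_k$. With $d(\ell_k):=2\eps_k\ell_k^2$, we have
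\[
\EE[\Delta]<+\infty,\qquad\EE[d(\Delta)]<+\infty,\qquad\EE[\Delta^2]=+\infty .
\]
Label the sources so that $z_0\leq-\rho<z_1$. The gaps $\Delta_i:=z_{i+1}-z_i$, $i\geq1$, are independent copies of $\Delta$. The source $z_0$ is $b$-lit at time $0$ for both values of $b$. Fix $\theta\in(1/2,1)$. Since $v_{1/2}\to1$, we have $X_\theta(t)\geq z_0$ for large $t$.

\emph{Step 2: the lower speed is zero.} Let $z_i>0$. In $(z_i+1,z_{i+1}-1)$ the function $u$ solves the heat equation, with zero initial values and boundary values at most $1$. Hence $u\leq1/2$ at the midpoint for $t\leq c_0\Delta_i^2$, where $c_0>0$ is an absolute constant. As $1/2$ is a steady state, $u\leq1/2$ everywhere to the right of the midpoint during that time. Thus $X_\theta(c_0\Delta_i^2)\leq z_{i+1}$. Almost surely $z_{i+1}=O(i)$, while $\limsup_i\Delta_i^2/i=+\infty$ because $\EE[\Delta^2]=+\infty$. Therefore $\liminf_tX_\theta(t)/t=0$.

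\emph{Step 3: the upper speed is positive.} Let $A:=\EE[d(\Delta)]+1$. Almost surely, $\sum_{0\leq i<n}d(\Delta_i)\leq An$ for large $n$. Also $2n_k\sum_{j>k}\pi_j\leq2^{2-k}$. By the Borel--Cantelli lemma, for all large $k$ we have $\Delta_i\leq\ell_k$ for $0\leq i\leq2n_k$. Fix such a $k$.

For $b=0$, the lower bound on $u(t_0,\cdot)$ in Lemma \ref{lem:cross} is automatic. So $z_0,\dots,z_{2n_k}$ are all $0$-lit by time $2An_k$. By the choice of $t_k$,
\[
u(t,\cdot)\geq1/2-a(\eps_k)\quad\hbox{on }[z_0,z_{2n_k}]\qquad\hbox{for all }t\geq(2A+1)n_k .
\]
We have $a(\eps_k)\leq a(\eps_j)$ for $j\leq k$, and $z_i+\Delta_i^2\leq z_{n_k}+n_k\leq z_{2n_k}$ for $i<n_k$. So from time $(2A+1)n_k$ on, Lemma \ref{lem:cross} applies with $b=1/2$ to the gaps $\Delta_0,\dots,\Delta_{n_k-1}$ in turn. It shows that $z_{n_k}$ is $1/2$-lit by time $(3A+1)n_k$. After a further time depending only on $\theta$, we have $u(t,z_{n_k})\geq\theta$. Since $z_{n_k}\geq n_k$ for large $k$, we conclude that $\limsup_tX_\theta(t)/t\geq1/(3A+1)$.
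\end{proof}

\appendix
\section{PDE results}

We use the following standard facts, see for instance \cite{Fri}. Under (F1)--(F2), bounded sub- and supersolutions of \eqref{RD} obey the comparison principle, on the line and on half-lines with Lipschitz moving boundary. The maximum of two subsolutions is a subsolution. A solution whose datum is a time-independent subsolution is nondecreasing in $t$. At distance at least $1$ from the parabolic boundary, $\partial_tu$, $\partial_xu$ and $\partial^2_{xx}u$ are bounded and H\"older continuous, with constants depending only on $K$. In particular, locally uniform limits of solutions are solutions for the limit reaction.

The difference of two solutions $u,v$ on the line solves a linear equation whose zero-order coefficient is bounded by $K$. Consequently,
\begin{align}
(u-v)(t,\cdot)&\geq e^{-Kt}\,G_t*(u-v)(0,\cdot)\qquad\hbox{if }u(0,\cdot)\geq v(0,\cdot),\label{eq:gauss}\\
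(u-v)^+(t,\cdot)&\leq e^{Kt}\,G_t*(u-v)^+(0,\cdot).\label{eq:gauss2}
\end{align}

\begin{lemma}\label{lem:limit}
Let $v$ be a solution on $[0,+\infty)\times\R$ which is nondecreasing in $t$ and is not a steady state. Then $v(t,\cdot)$ converges locally uniformly to a positive semistable steady state $q$.
\end{lemma}

\begin{proof}
By monotonicity and the regularity estimates, $v$ converges to a steady state $q$. By \eqref{eq:gauss}, $z:=q-v$ is positive for $t>0$; in particular $q>0$. It solves $\partial_tz=\partial^2_{xx}z+b(t,x)z$, where $b(t,\cdot)\to\partial_uf(\cdot,q)$ locally uniformly. Suppose that $\partial^2_{xx}+\partial_uf(x,q)$ has a positive principal eigenvalue on a bounded interval, with eigenfunction $\varphi>0$. Then $\varphi$ is a subsolution of the equation for $z$ at all large times. So $z\geq\eps\varphi$ at all large times for some $\eps>0$, which contradicts $z\to0$.
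\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978).
\bibitem{BL} Y.~Bakhtin and L.~Li, \emph{Weakly mixing smooth planar vector field without asymptotic directions}, arXiv:1808.05544.
\bibitem{BN} H.~Berestycki and G.~Nadin, \emph{Spreading speeds for one-dimensional monostable reaction-diffusion equations}, J. Math. Phys. 53 (2012).
\bibitem{Dav} A.~Davini, \emph{Stochastic homogenization of nondegenerate viscous HJ equations in 1d}, arXiv preprint (2023), version of February 2024.
\bibitem{DGM} A.~Ducrot, T.~Giletti and H.~Matano, \emph{Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem{FM} P.~C. Fife and J.~B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. 65 (1977).
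\bibitem{Fre} M.~Freidlin, \emph{Functional Integration and Partial Differential Equations}, Princeton University Press, 1985.
\bibitem{Fri} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.
\bibitem{GF} J.~G\"artner and M.~Freidlin, \emph{On the propagation of concentration waves in periodic and random media}, Soviet Math. Dokl. 20 (1979).
\bibitem{GR} T.~Giletti and L.~Rossi, \emph{Pulsating solutions for multidimensional bistable and multistable equations}, Math. Ann. 378 (2020).
\bibitem{KY} E.~Kosygina and A.~Yilmaz, \emph{Homogenization of nonconvex viscous Hamilton-Jacobi equations in stationary ergodic media in one dimension}, arXiv:2403.15963.
\bibitem{LZ} J.~Lin and A.~Zlato\v s, \emph{Stochastic homogenization for reaction-diffusion equations}, Arch. Ration. Mech. Anal. 232 (2019).
\bibitem{LS} P.-L. Lions and P.~E. Souganidis, \emph{Homogenization of ``viscous'' Hamilton-Jacobi equations in stationary ergodic media}, Comm. Partial Differential Equations 30 (2005).
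\bibitem{Loy} R.~M. Loynes, \emph{The stability of a queue with non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc. 58 (1962).
\bibitem{Nad} G.~Nadin, \emph{Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).
\bibitem{NR} J.~Nolen and L.~Ryzhik, \emph{Traveling waves in a one-dimensional heterogeneous medium}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{PS} C.~Pugh and M.~Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. 23 (1971).
\bibitem{Rot} F.~Rothe, \emph{Convergence to pushed fronts}, Rocky Mountain J. Math. 11 (1981).
\bibitem{Shen} W.~Shen, \emph{Traveling waves in diffusive random media}, J. Dynam. Differential Equations 16 (2004).
\bibitem{Wei} H.~F. Weinberger, \emph{On spreading speeds and traveling waves for growth and migration models in a periodic habitat}, J. Math. Biol. 45 (2002).
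\bibitem{Zil} B.~Ziliotto, \emph{Stochastic homogenization of nonconvex Hamilton-Jacobi equations: a counterexample}, Comm. Pure Appl. Math. 70 (2017).
\bibitem{Z13} A.~Zlato\v s, \emph{Generalized traveling waves in disordered media: existence, uniqueness, and stability}, Arch. Ration. Mech. Anal. 208 (2013).
\bibitem{Z17} A.~Zlato\v s, \emph{Existence and non-existence of transition fronts for bistable and ignition reactions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).
\end{thebibliography}

\end{document}
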